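\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{mainresults}{Main results}
\newtheorem*{conventions}{Main conventions}

\title{The Thurston norm of complements of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a smooth non-singular flow on a closed irreducible $3$-manifold, and a link of periodic orbits. On the face of the Thurston ball which contains the Birkhoff sections, the norm of the link complement is essentially a sum of linking numbers. We show that the same formula, with absolute values, holds on all the faces up to terms of lower order, as soon as the orbits equidistribute towards ergodic measures. The dual Thurston ball is thus asymptotic to an explicit zonotope. The lower bound needs no equidistribution: it holds for every link of periodic orbits, with an error linear in the length.
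\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Thurston norm measures the least complexity of a surface in a given homology class, and its unit ball is a polyhedron~\cite{Th86}. Suppose that the manifold is the complement of a link $L$ of periodic orbits of a flow. The Birkhoff sections bounded by $L$, if there are any, lie over one face of this polyhedron~\cite{Fr}. A lot is known about that face. For geodesic flows and symmetric links, Cossarini and Dehornoy classified the sections~\cite{CD}, and Marty computed their first-return maps~\cite{Ma}. For general flows on homology spheres, Dehornoy and Rechtman expressed the Euler characteristic of a transverse surface by linking numbers~\cite{DR}.

These methods all need a surface transverse to the flow. They give nothing on the other faces, and nothing at all when $L$ bounds no transverse surface. Our goal is to compute the whole ball, when $L$ is long.

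\begin{mainresults}
Consider a smooth non-singular flow on a closed oriented irreducible $3$-manifold. For a link $L$ of periodic orbits and a class $a\in H_2(M,L)$, let $s_\gamma(a)$ be the intersection number of $a$ with the component $\gamma$, pushed off along the linearized flow. The Thurston norm of $a$ is at least $\sum_\gamma |s_\gamma(a)|$, up to an error linear in the size of $a$. If the components equidistribute towards ergodic measures, this bound is asymptotically an equality, uniformly in $a$.
\end{mainresults}

The precise statements are Theorems A, B, C and Corollary D below.

The study of invariants of long orbits goes back to Arnold~\cite{Ar}. The signature~\cite{GG} and the Rasmussen invariant~\cite{Ba} of a long ergodic orbit are governed by the helicity. So is its genus for the right-handed flows of Ghys~\cite{Gh}, by~\cite{DR}. Freedman and He~\cite{FH} used the Thurston norm for vector fields modelled on a fixed link. Birkhoff sections now exist for all Reeb flows~\cite{CGE}, but they still describe one face. In our setting the numbers $s_\gamma(a)$ may have both signs. Bennequin's inequality~\cite{Be} lets these signs cancel, and the first thing we prove is that they do not cancel in the Thurston norm.

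\paragraph{Classes and slopes.} Let $M$ be a closed connected oriented $3$-manifold, and $X$ a smooth nowhere vanishing vector field, with flow $\phi$. An \textbf{orbit link} $L$ is a finite union of periodic orbits. We write $T_\gamma$ for the least period of $\gamma$, and $T(L)=\sum_{\gamma\subset L}T_\gamma$. The exterior $E_L$ is obtained by replacing each orbit with its unit normal bundle, and the flow extends smoothly to it. Put
\[H(L)=H_2(M,L;\R)=H_2(E_L,\partial E_L;\R)=H^1(E_L;\R),\]
and let $x_L$ be the Thurston norm on this space. If $L\subset L'$, then $H(L)\subset H(L')$ and $x_L\le x_{L'}$ on $H(L)$, since meridians can be capped off by discs.

Let $a\in H(L)$ have boundary $\sum_\gamma m_\gamma(a)\gamma$, and represent it by a closed $1$-form $\beta$ on $E_L$. The \textbf{slope} of $a$ along $\gamma$ is
\[s_\gamma(a)=T_\gamma\lim_{t\to\infty}\frac1t\int_0^t\beta(X)(\phi_u(p))\,du,\]
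for any $p$ in the boundary torus of $\gamma$. Up to normalization this is the rotation number of~\cite{CDHR}. If $m_\gamma(a)=0$, it is the intersection number $a\cdot\gamma$. In general, let $\lambda$ be a framing of $\gamma$, and let $\rho(\lambda)$ be the mean number of turns per period of the linearized flow relative to $\lambda$. Then
\begin{equation}\label{eq:framing}
|s_\gamma(a)-a\cdot\lambda|=|\rho(\lambda)\,m_\gamma(a)|.
\end{equation}
Finally, fix closed $2$-forms $\omega_i$ giving a basis of $H^2(M;\R)$. A class is determined by its boundary and by its \textbf{periods} $\int_a\omega_i$. Its \textbf{size} is
\[\|a\|=\sum_{\gamma\subset L}|m_\gamma(a)|\,T_\gamma+\sum_i\Big|\int_a\omega_i\Big|.\]
One expects $x_L(a)$ and $\sum_\gamma|s_\gamma(a)|$ to have order $T(L)\|a\|$. For a Seifert surface of $L$ this is $T(L)^2$.

\paragraph{Legendrian position.} In Section~\ref{sec:legendrian} we draw all orbit links on one branched surface, with positive crossings only. This gives Legendrian representatives at a cost linear in the period, however many strands there are.

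\begin{introtheorem}
Let $\xi$ be a positive or negative cooriented contact structure on $M$. There is a constant $C$ such that every orbit link is isotopic to a Legendrian link, in which the contact framing $\lambda$ of each component $\gamma$ satisfies $|\rho(\lambda)|\le CT_\gamma$.
\end{introtheorem}

\paragraph{A lower bound on every face.} We apply Theorem A to a positive and a negative contact structure, placed at the two ends of $M\times[-1,1]$. A surface in $E_L$ becomes a cobordism in this product once each of its boundary curves is sent to one of the ends. We choose the end according to the sign of the slope. In Section~\ref{sec:lower} this yields the following.

\begin{introtheorem}
Suppose that $M$ is irreducible. There is a constant $C$ such that for every orbit link $L$ and every $a\in H(L)$,
\[x_L(a)\ \ge\ \sum_{\gamma\subset L}|s_\gamma(a)|-C\|a\|.\]
\end{introtheorem}

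\paragraph{The whole norm.} Let $\mu_\gamma$ be the invariant probability measure on $\gamma$. To a sequence $(L_n)$ of orbit links we associate the probability measures
\[\PP_n=\sum_{\gamma\subset L_n}\frac{T_\gamma}{T(L_n)}\,\delta_{\mu_\gamma}\]
on the compact space of invariant probability measures. We call $(L_n)$ an \textbf{ergodic sequence} if $\PP_n$ converges weakly to a measure $\PP$ carried by the ergodic measures, and if the barycenter $\mu$ of $\PP$ gives mass zero to each periodic orbit. This forces $T(L_n)\to\infty$.

The condition holds when $L_n$ equidistributes towards one non-periodic ergodic measure. It also holds when $L_n$ has $k$ components which converge to non-periodic ergodic measures $\mu_1,\dots,\mu_k$, and whose relative lengths converge. For a transitive Anosov flow every such $k$-tuple occurs~\cite{Si}. The measure $\mu$ itself need not be ergodic, and the number of components need not be bounded.

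\begin{introtheorem}
Suppose that $M$ is irreducible, and let $(L_n)$ be an ergodic sequence. Then, uniformly in $a\in H(L_n)$,
\[x_{L_n}(a)=\sum_{\gamma\subset L_n}|s_\gamma(a)|+o\big(T(L_n)\,\|a\|\big).\]
\end{introtheorem}

In other words, the dual ball of $x_{L_n}$ is asymptotic to the zonotope $\sum_\gamma[-s_\gamma,s_\gamma]$. Theorem C is proved in Section~\ref{sec:upper}.

\begin{introcorollary}
Let $M$ be an irreducible rational homology sphere, and $(L_n)$ an ergodic sequence of links with $k$ components. Let $\Lambda_n$ be the linking matrix, whose diagonal entries are taken along the linearized flow. Then for $m\in\R^k=H(L_n)$,
\[x_{L_n}(m)=\sum_j\Big|\sum_i(\Lambda_n)_{ij}\,m_i\Big|+o\big(T(L_n)^2|m|\big).\]
If $\Lambda_n/T(L_n)^2$ tends to $\Lambda$, the dual Thurston balls divided by $T(L_n)^2$ converge to $\Lambda([-1,1]^k)$.
\end{introcorollary}

\paragraph{Example on a hyperbolic surface.} Let $c_1,\dots,c_k$ be distinct primitive closed geodesics on a closed oriented hyperbolic surface $F$. Lift each of them to $T^1F$ in both directions, and call $L$ the resulting link. Let $\sigma_i\in H(L)$ be half the sum of the two Birkhoff annuli over $c_i$, cooriented by the geodesic flow. For $h\in H^1(F;\R)$, consider $a=\sum_i m_i\sigma_i+h$.

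A geodesic meets one annulus over $c_i$ each time it crosses $c_i$. So the slopes of $a$ along the two lifts of $c_j$ are $\frac12\sum_i m_i\,\iota(c_i,c_j)\pm h(c_j)$. Here $\iota$ is the geometric intersection number, and $\iota(c,c)$ counts each double point twice. Along an ergodic sequence of such links, of length $T$, Theorem C gives
\[x_L(a)=\sum_j\max\Big(\Big|\sum_i m_i\,\iota(c_i,c_j)\Big|,\ 2|h(c_j)|\Big)+o\big(T^2|m|+T|h|\big).\]
The sections of~\cite{CD,Ma} have $m=(1,\dots,1)$, and $2h$ is the class of an Eulerian coorientation. For them the main term is twice the number of double points, which is the exact value. The formula extends it to all $m$ and $h$.

Our results are limited in three ways. We do not treat reducible manifolds, we give no rate in Theorem C, and we do not decide which of the other faces are fibered.

\section{Legendrian representations of orbit links}\label{sec:legendrian}

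\begin{conventions}
If one of our statements failed, it would fail along a sequence of links. So we fix a countable set $\mathcal O$ of periodic orbits, and consider only links made of these. The letter $C$ denotes constants which may depend on the flow, on $\mathcal O$ and on auxiliary choices made once and for all, but not on the link or the class. Periods are bounded below, so $1\le CT_\gamma$. Finite-dimensional homology groups carry fixed norms.
\end{conventions}

\subsection{A triangulation transverse to the flow}

By Thurston's jiggling lemma~\cite{Th74}, $M$ has a smooth triangulation with the following property. Each tetrahedron lies in a flow box where $X$ is vertical, and there it is $C^1$-close, after rescaling, to a straight tetrahedron with no vertical face. After a small generic isotopy, the $1$-skeleton misses every orbit of $\mathcal O$. We denote by $U$ the complement of the $1$-skeleton. It is an open handlebody which retracts onto the dual graph.

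The faces cut each orbit into \textbf{passages}, each crossing one tetrahedron. A short orbit segment meets each face at most once. Hence $\gamma$ has at most $CT_\gamma$ passages.

\begin{lemma}\label{lem:homology}
The class of $\gamma$ in $H_1(U)$ has norm at most $CT_\gamma$. The image of $a\in H(L)$ in $H_2(M,U)$ has norm at most $C\|a\|$.
\end{lemma}

\begin{proof}
In each tetrahedron, move the passage affinely onto the path which joins the barycenters of the entrance face, of the tetrahedron and of the exit face. This gives an annulus in $U$ of area at most $CT_\gamma$, from $\gamma$ to a loop of at most $CT_\gamma$ edges of the dual graph. The first claim follows. Subtracting these annuli from $a$ gives a class relative to the dual graph, whose boundary and periods are bounded by $C\|a\|$. These data determine the class in a finite-dimensional space, and the second claim follows.
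\end{proof}

\subsection{Diagrams on a branched surface}

By a \textbf{template} we mean an oriented train track with trivalent switches, embedded in $M$ and thickened into bands. As in~\cite{BW} it will carry the orbits, but here the strands may cross inside the bands.

\begin{lemma}\label{lem:diagram}
There are a template $B\subset U$ and a constant $\kappa$ such that every orbit link is isotopic in $U$ to a link with a diagram on $B$, with the following properties.
\begin{enumerate}
\item The strands run along the bands. At a switch, the strands of the two small bands lie side by side. The component $\gamma$ runs through at most $CT_\gamma$ bands.
\item In each band, the braid consists of finitely many trajectories of a time-dependent $\kappa$-Lipschitz vector field on $\R^2$. The diagram is the projection to the first coordinate.
\item The framing $\lambda$ of $\gamma$ given by the diagram satisfies $|\rho(\lambda)|\le CT_\gamma$.
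\end{enumerate}
\end{lemma}

\begin{proof}
Call a homeomorphism of $\R^2$ \emph{tame} if it is the time-one map of a time-dependent vector field which is uniformly Lipschitz in space. Tame maps form a group. This group contains the compactly supported diffeomorphisms, since these are isotopic to the identity. It also contains the shears $(u,v)\mapsto(u+g(v),v)$ with $g$ Lipschitz. Consider a proper line which agrees with the axis $\{u=0\}$ at infinity, and is smooth except for at most one corner of non-zero angle. A diffeomorphism followed by a shear sends it onto the axis.

In its flow box, a tetrahedron projects onto a disc in $\R^2$, its \emph{shadow}. The exit faces divide the shadow into one, two or three triangles. Two triangles are separated by a line as above, which extends their common edge. Three triangles meet at an interior vertex. A line with one corner separates one of them from the other two, and these two are then separated by a smooth line. The same holds for the entrance faces.

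Place in each tetrahedron the transverse disc halfway between its entrance and exit faces. For each open face, take the tube of orbit segments which cross it and join the two neighbouring discs. These tubes are disjoint, they contain every orbit link, and together with the discs they form a thickening of the dual graph. Following the lines above, resolve each disc into at most two successive mergings of two tubes, followed by at most two successive splittings.

We now choose plane coordinates on the cross-sections of the tubes. At a splitting or a merging, we use the coordinates of the shadow composed with a tame map which straightens the cutting line. The two smaller cross-sections then lie on the two sides of $\{u=0\}$. Along a tube, the coordinates at the two ends differ by tame maps and possibly by a change of flow box. The latter is a smooth orientation-preserving embedding of a triangle, so it extends to a compactly supported diffeomorphism. We can therefore interpolate between the two ends by the flow of a Lipschitz vector field.

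The cross-sections are discs, so these coordinates identify the union of the tubes, up to isotopy in $U$, with a thickened template. None of the choices depends on the link, and there are finitely many bands. This proves the first two points.

Two trajectories of a $\kappa$-Lipschitz vector field turn around each other at angular speed at most $\kappa$. Apply this to $\gamma$ and to an orbit which follows it closely for many periods, and let this orbit tend to $\gamma$. We obtain the third point.
\end{proof}

\subsection{Legendrian realization}

We now restate Theorem A in the form that we need. An oriented plane field is trivial over $U$.

\begin{theoremA}
Let $\xi$ be a positive or negative cooriented contact structure on $M$, and $v$ a nowhere vanishing section of $\xi$ over $U$. Every orbit link is isotopic in $U$ to a Legendrian link such that, for each component $\gamma$:
\begin{itemize}
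\item the contact framing $\lambda$ satisfies $|\rho(\lambda)|\le CT_\gamma$,
\item the tangent vector makes at most $CT_\gamma$ turns in $\xi$ relative to $v$.
\end{itemize}
\end{theoremA}

The proof makes a braid positive by twisting it. The same device appears in the theory of twist maps, see~\cite{GVV}.

\begin{proof}
After reversing the orientation of $M$ if needed, $\xi$ is positive. Isotope the train track of $B$ inside $U$ to a Legendrian one. Near each switch, use a Darboux ball in which the two small branches are tangent and lie one above the other in the front projection, and in which the bands point in the Reeb direction. Along each edge, the contact framing differs from that of $B$ by some number of full twists. By stabilizing the edges, we make these twists left-handed and more than $\kappa/2\pi$ in number. All this is done once, independently of the link.

Replace the bands of $B$ by those given by the contact framing. In the new coordinates, each braid of Lemma~\ref{lem:diagram} is composed with a right-handed rigid rotation of angular speed greater than $\kappa$. Any two strands now turn around each other monotonically. So all the crossings of the diagram are positive.

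A neighbourhood of a Legendrian edge is a neighbourhood of the zero section in the $1$-jet space of an interval. There, a positive braid diagram is the front of a union of Legendrian graphs. These graphs match at the switches, and by rescaling the front we take them $C^1$-close to the train track.

The contact framing is then the framing of the new diagram. It differs from the old one by a bounded number of turns in each band. The tangent vector follows that of the train track, so it also makes a bounded number of turns relative to $v$ in each band. We conclude by Lemma~\ref{lem:diagram}.
\end{proof}

Since the link is Legendrian, each component has a positively transverse push-off for \emph{either} orientation. On such a push-off, $v$ is a framing. It differs from the contact framing by the number of turns of the tangent vector, up to sign. Hence it also satisfies $|\rho|\le CT_\gamma$.

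\section{Cobordisms and the lower bound}\label{sec:lower}

\subsection{A slice--Bennequin inequality with two ends}

The idea is easiest to see on closed braids.

\begin{example}
Let $L\subset S^3$ be a closed braid on $n$ strands, and $S$ a Seifert surface with no closed component. For a component $\gamma$, let $w_\gamma$ be the signed number of self-crossings of $\gamma$ plus $\lk(\gamma,L\setminus\gamma)$. Let $L_+$ be the union of the components with $w_\gamma\ge0$, and $L_-$ the rest.

Push $S$ into $S^3\times[-1,1]$, sending $L_\pm$ to the level $\pm1$, and remove a neighbourhood of an arc joining the two ends. We get a surface in the $4$-ball bounded by the split union of $L_+$ and the mirror of $L_-$. Rudolph's inequality~\cite{Ru} gives $-\chi(S)\ge w(L_+)-w(L_-)-n$, where $w$ is the writhe. The linking number of $L_+$ and $L_-$ cancels in this difference, so
\[-\chi(S)\ \ge\ \sum_\gamma|w_\gamma|-n.\]
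Bennequin's inequality has $|\sum_\gamma w_\gamma|$ instead.
\end{example}

We need such an inequality on other manifolds. Put $W=M\times[-1,1]$. The next proposition combines the embedding of $W$ used by Kronheimer and Mrowka~\cite{KM} with the argument of Lisca and Mati\'c~\cite{LM}.

\begin{proposition}\label{prop:ends}
Suppose that $M=S^3$, or that $M$ is irreducible with $b_1(M)>0$. There are a positive contact structure $\xi_+$ and a negative one $\xi_-$ on $M$, nowhere vanishing sections $v_\pm$ of $\xi_\pm$ over $U$, and a linear form $c$ on $H_2(W,U\times\{\pm1\})$ with the following property.

Let $\Sigma\subset W$ be a properly embedded oriented surface with no sphere component. Suppose that its boundary lies in $U\times\{\pm1\}$, and is positively transverse to $\xi_\pm$ at the level $\pm1$. Then
\[-\chi(\Sigma)\ \ge\ \Sigma\cdot\Sigma-c(\Sigma)-2N.\]
Here $N$ is the number of boundary curves, and the self-intersection is computed with the framings $v_\pm$.
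\end{proposition}

\begin{proof}
For $M=S^3$, take the standard structure, its mirror, global sections $v_\pm$, and $c=0$. Remove from $W$ a neighbourhood of an arc which joins the two ends and misses $\Sigma$. Then $\Sigma$ lies in a $4$-ball and bounds a split link. The number $\Sigma\cdot\Sigma$ is the sum of the self-linking numbers of the two parts of this link. Rudolph's inequality~\cite{Ru} bounds the self-linking number of a transverse link by $-\chi$ of any surface without closed components that it bounds in the ball. The closed components of $\Sigma$ have $\chi\le0$ and do not contribute to $\Sigma\cdot\Sigma$, so the claim follows.

In the other case $M$ has a cooriented taut foliation~\cite{Ga}. It is approximated by contact structures $\xi_+$ and $\xi_-$, and $W$ has a symplectic form which weakly fills both ends~\cite{ET,Bo,KR}. Choose any $v_\pm$, and let $c$ be the first Chern class of $W$ relative to the trivializations that they define.

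Each curve of $\partial\Sigma$ is the positive transverse push-off of a Legendrian knot. Attach Weinstein handles along these knots, and close up $\Sigma$ with their cores. The new manifold is still a weak filling. So it embeds in a closed symplectic $4$-manifold~\cite{El,Et}, which can be taken with $b^+>1$~\cite{KM}. The handles have framing one less than the contact framing, and the self-linking number of a push-off is $tb-rot$. Hence the closed surface $\hat\Sigma$ satisfies
\[\hat\Sigma\cdot\hat\Sigma-\langle c_1,\hat\Sigma\rangle=\Sigma\cdot\Sigma-c(\Sigma)-N,\qquad \chi(\hat\Sigma)=\chi(\Sigma)+N.\]
At most $N$ components of $\hat\Sigma$ are spheres. Add a trivial handle to each of them.

In a closed symplectic $4$-manifold with $b^+>1$, a connected embedded surface $G$ of positive genus satisfies $-\chi(G)\ge G\cdot G+|\langle c_1,G\rangle|$, whatever the sign of $G\cdot G$ (see~\cite{OS}). Summing over the components gives the result.
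\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}
\emph{Passing to a finite cover.} By geometrization and the work of Agol, $M$ has a finite cover which is either $S^3$ or irreducible with $b_1>0$ (see~\cite{Ag,AFW}). Lift the flow, the link and the class to such a cover, of degree $d$. The sum $\sum_\gamma|s_\gamma(a)|$ is multiplied by $d$, the Thurston norm by at most $d$, and the size by at most a constant. So we may assume that Proposition~\ref{prop:ends} applies to $M$. By homogeneity and continuity we may also assume that $a$ is integral. We write $m_\gamma$ and $s_\gamma$ for $m_\gamma(a)$ and $s_\gamma(a)$.

\emph{Components with $m_\gamma=0$.} Take a norm-minimizing surface $S_0$ in the class $a$. We can assume that on each boundary torus its curves are essential and coherently oriented. We can also assume that it has no sphere component: a sphere bounds a ball in $M$, so it is trivial in $H(L)$.

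If $m_\gamma=0$, the boundary of $S_0$ around $\gamma$ consists of $|s_\gamma|$ meridians. Cap them off by discs, and call $S$ the resulting surface. A sphere component of $S$ would have non-zero intersection number with some $\gamma$, which is impossible in an irreducible manifold. We have
\[x_L(a)\ \ge\ -\chi(S_0)=-\chi(S)+\sum_{m_\gamma=0}|s_\gamma|.\]
It remains to prove that $-\chi(S)\ge\sum_{m_\gamma\ne0}|s_\gamma|-C\|a\|$. The boundary of $S$ consists of one torus link $P_\gamma$ with $|m_\gamma|$ strands around each $\gamma$ with $m_\gamma\neq0$. We take these tori thin enough to lie in $U$. There are $N\le\sum|m_\gamma|\le C\|a\|$ boundary curves.

\emph{The cobordism.} Assign to each remaining $\gamma$ one end of $W$, to be chosen below. Take a function $S\to[-1,1]$ which equals $\pm1$ on $P_\gamma$ according to this choice, and whose graph is a properly embedded surface in $W$.

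Apply Theorem A with $\xi_+$ to the components assigned to the top, and with $\xi_-$ to those assigned to the bottom. Replace each Legendrian component by its transverse push-off, in the direction in which $P_\gamma$ runs as part of the boundary of the graph. Then shrink the torus which carries $P_\gamma$. This makes $P_\gamma$ $C^1$-close to a cover of the push-off, hence positively transverse. These isotopies take place in $U$. Perform them in collars of the two ends, and call $\Sigma$ the resulting surface. It is diffeomorphic to $S$.

The class of $\Sigma$ in $H_2(W,U\times\{\pm1\})$ is determined by its boundary and by its image in $H_2(M,U)$, because $H_2(U)=0$. Lemma~\ref{lem:homology} bounds both. Hence $|c(\Sigma)|\le C\|a\|$.

\emph{The self-intersection.} Pushing $S$ along its normal in $M$ makes it disjoint from itself. So $\Sigma$ has self-intersection zero for the framing of its boundary given by the tori. Let $\lambda_\gamma$ be the framing of $\gamma$ given by $v_+$ or $v_-$, according to its end. Relative to $\lambda_\gamma$, the link $P_\gamma$ makes in total $\pm a\cdot\lambda_\gamma$ turns around $\gamma$. The torus framing of $P_\gamma$ differs from $v_\pm$ by this same number of turns. Therefore
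\[\Sigma\cdot\Sigma=\sum_{m_\gamma\ne0}\epsilon_\gamma\; a\cdot\lambda_\gamma,\qquad \epsilon_\gamma=\pm1,\]
where $\epsilon_\gamma$ depends only on the sign of $m_\gamma$ and on the end assigned to $\gamma$. The two ends of $W$ have opposite orientations, so changing the end changes $\epsilon_\gamma$.

Choose the ends so that $\epsilon_\gamma s_\gamma=|s_\gamma|$. Since $|\rho(\lambda_\gamma)|\le CT_\gamma$, equation~\eqref{eq:framing} gives
\[\Sigma\cdot\Sigma\ \ge\ \sum_{m_\gamma\neq0}|s_\gamma|-C\|a\|.\]
Proposition~\ref{prop:ends} concludes the proof.
\end{proof}

\section{Explicit surfaces and the upper bound}\label{sec:upper}

We will write a class as the sum of two terms. The first is bounded by a \emph{fixed} orbit link, and we compute its norm. The second cannot be detected at a small scale $r$, and we show that its norm is small.

\subsection{Classes bounded by a fixed link}

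\begin{lemma}\label{lem:level}
Let $K$ be an orbit link, $\beta$ a closed $1$-form on $E_K$ with class $b$, and $\eps>0$. There is a constant $C'$ such that for every orbit link $L\supset K$,
\[x_L(b)\le C'+\int_{L\setminus K}\big(|\beta(X)|+\eps\big)\,dt.\]
\end{lemma}

\begin{proof}
The class $b$ is a convex combination of rational classes arbitrarily close to it. Each of these is represented by a form $\frac1q d\theta$ with $|\frac1q d\theta(X)-\beta(X)|\le\eps$, where $\theta:E_K\to\R/\Z$ and its restriction to the boundary are Morse. By convexity of $x_L$, it suffices to treat one such class.

The regular levels of $\theta$ have bounded topology. On average, a level meets $L\setminus K$ in $\int_{L\setminus K}|d\theta(X)|\,dt$ points. Take a generic level with at most this many intersection points, and puncture it there. Each puncture raises the complexity by at most one. Dividing by $q$ gives the claim.
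\end{proof}

We now choose $\beta$ by averaging along the flow, as Schwartzman does~\cite{Sc}. This is the only place where ergodicity is used.

\begin{proposition}\label{prop:fixed}
Let $(L_n)$ be an ergodic sequence, $K$ an orbit link and $b\in H(K)$. Then
\[x_{L_n\cup K}(b)\le\sum_{\gamma\subset L_n}|s_\gamma(b)|+o\big(T(L_n)\big).\]
\end{proposition}

\begin{proof}
Represent $b$ by a closed form $\beta$ on the compact manifold $E_K$. Put $f=\beta(X)$ on $M\setminus K$, and $f=0$ on $K$. This function is bounded, and continuous outside $K$. The form $\frac1\tau\int_0^\tau\phi_t^*\beta\,dt$ also represents $b$. Its value on $X$ is the time average $f_\tau=\frac1\tau\int_0^\tau f\circ\phi_t\,dt$. Since $\mu(K)=0$, Lemma~\ref{lem:level} gives, for each $\tau$,
\[\limsup_n\frac{x_{L_n\cup K}(b)}{T(L_n)}\le\int|f_\tau|\,d\mu=\int\Big(\int|f_\tau|\,d\eta\Big)\,d\PP(\eta).\]
As $\PP$-almost every $\eta$ is ergodic, the right-hand side tends to $\int|\eta(f)|\,d\PP(\eta)$ when $\tau\to\infty$.

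On the other hand, $s_\gamma(b)=T_\gamma\,\mu_\gamma(f)$ for $\gamma\not\subset K$. The function $\eta\mapsto|\eta(f)|$ is bounded. It is continuous at every $\eta$ with $\eta(K)=0$, hence $\PP$-almost everywhere. Therefore
\[\frac1{T(L_n)}\sum_{\gamma\subset L_n,\ \gamma\not\subset K}|s_\gamma(b)|=\int|\eta(f)|\,d\PP_n(\eta)\longrightarrow\int|\eta(f)|\,d\PP(\eta).\qedhere\]
\end{proof}

\subsection{Classes which vanish at scale $r$}

Extend each face of the triangulation to a slightly larger compact transverse disc, with coordinates in which the face is a straight triangle. Let $N_L(r)$ be the largest number of points of $L$ in a ball of radius $r$ of one of these discs.

\begin{lemma}\label{lem:concentration}
For an ergodic sequence, $\lim_{r\to0}\limsup_n N_{L_n}(r)/T(L_n)=0$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, there is a point $p$ of one of the discs such that every closed neighbourhood of $\phi_{[0,1]}(p)$ has $\mu$-measure bounded below by a fixed positive number. Then $\mu$ gives positive mass to the orbit of $p$. As $\mu$ is finite and invariant, this orbit is periodic. This was excluded.
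\end{proof}

\begin{proposition}\label{prop:scale}
There is a constant $C$ with the following property. For every small $r>0$, there are a finite-dimensional normed space $V$ and linear maps $\pi:H(L)\to V$, compatible with the inclusions of orbit links, such that $|\pi(a)|\le C\|a\|$ and
\[\pi(a)=0\quad\Longrightarrow\quad x_L(a)\le C\,\|a\|\,\big(1+N_L(Cr)\big).\]
\end{proposition}

\begin{proof}
\emph{A graph.} Partition each face into finitely many convex cells of diameter at most $r$, and choose a point $z_Q$ near each cell $Q$. The \emph{type} of a passage is the pair $(Q,Q')$ of cells which contain its endpoints. For each type that occurs, choose a reference orbit segment between the two extended faces, within distance $Cr$ of a passage of that type. Call its endpoints $y$ and $y'$. The \emph{edge} of this type goes straight from $z_Q$ to $y$, follows the reference segment, and goes straight from $y'$ to $z_{Q'}$.

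\emph{An annulus for each orbit.} Consider a passage of this type, from $p$ to $p'$. Let the segment $[p,y]$ flow to the extended exit face. It sweeps a strip, which ends on an arc from $p'$ to $y'$. For small $r$ this arc is a graph over the chord $[p',y']$. Add to the strip three flat pieces:
\begin{itemize}
\item the triangle $p\,y\,z_Q$,
\item the region between the arc and its chord,
\item the triangle $p'y'z_{Q'}$.
\end{itemize}
We obtain a singular disc, bounded by the passage, by the edge of its type, and by the segments $[p,z_Q]$ and $[p',z_{Q'}]$. The discs of the successive passages of $\gamma$ fit together into a singular annulus $A_\gamma$, from $\gamma$ to a loop of edges. Its area is at most $CT_\gamma$.

Since $\mathcal O$ is countable, we can choose the points $z_Q$ and the reference segments generically. Then none of the straight segments above meets an orbit of $\mathcal O$, except at the endpoint $p$ or $p'$. The strips are tangent to the flow, so they meet these orbits only along the passages that define them. Each flat piece has diameter at most $Cr$, and covers at most once each point of $L$ off its boundary. So, away from its boundary component $\gamma$, the annulus $A_\gamma$ meets $L$ in at most $CT_\gamma N_L(Cr)$ points, counted in the source.

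\emph{The map $\pi$.} The coordinates of $\pi(a)$ are the following numbers:
\begin{itemize}
\item for each type, $\sum_\gamma m_\gamma(a)\cdot\#\{\text{passages of $\gamma$ of this type}\}$,
\item for each $i$, $\int_a\omega_i-\sum_\gamma m_\gamma(a)\int_{A_\gamma}\omega_i$.
\end{itemize}
With the $\ell^1$ norm on $V$, we have $|\pi(a)|\le C\|a\|$.

Suppose that $\pi(a)=0$. Then the edges cancel in the boundary of $\sum_\gamma m_\gamma(a)A_\gamma$. This chain has the same boundary and the same periods as $a$, so it represents $a$. Remove from $A_\gamma$ a collar of $\gamma$, and small discs around the other points mapped to $L$. What remains is a planar surface, which we map into $E_L$ with its new boundary in $\partial E_L$. It can be triangulated with at most $CT_\gamma(1+N_L(Cr))$ triangles, each edge of the loop being one side of a triangle.

Thus $a$ is represented by a real singular cycle of $(E_L,\partial E_L)$ whose $\ell^1$ norm is at most $C\|a\|(1+N_L(Cr))$. By Gabai's theorem~\cite[Corollary 6.18]{Ga}, the Thurston norm is half the infimum of the $\ell^1$ norms of such cycles.
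\end{proof}

\subsection{Proofs of Theorem C and Corollary D}

\begin{proof}[Proof of Theorem C]
Write $T_n=T(L_n)$. Theorem B gives the lower bound, because $T_n\to\infty$. If the upper bound fails, then along a subsequence there are $\delta>0$ and classes $a_n\in H(L_n)$ with
\begin{equation}\label{eq:contra}
\|a_n\|=1,\qquad x_{L_n}(a_n)\ge\sum_{\gamma\subset L_n}|s_\gamma(a_n)|+\delta\,T_n.
\end{equation}
Fix $\eps\in(0,1)$. Let $C$ be the constant of Proposition~\ref{prop:scale}. By Lemma~\ref{lem:concentration}, we can choose $r$ so that $3C\,N_{L_n}(Cr)\le\eps T_n$ for large $n$. Let $\pi$ be the corresponding map.

The span of the images $\pi(H(L_n))$ is finite-dimensional. It has a basis $\pi(b_1),\dots,\pi(b_d)$, where the classes $b_i$ belong to $H(K_0)$ for one orbit link $K_0$. By Lemma~\ref{lem:level}, there is a constant $C_1$ such that $\|b_i\|\le C_1$ and $x_L(b_i)\le C_1T(L)$ for all $i$ and all $L\supset K_0$.

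The sequence $\pi(a_n)$ is bounded, so after a further extraction it converges. Choose an index $n_0$ so large that, for all $n\ge n_0$,
\[\pi(a_n-a_{n_0})=\sum_i t_{n,i}\,\pi(b_i)\qquad\text{with}\qquad C_1\sum_i|t_{n,i}|\le\eps.\]
Put $b=a_{n_0}$ and $K=K_0\cup L_{n_0}$. From now on $b$ and $K$ are fixed. We work in the complement of $L_n\cup K$, and write $x$ for its Thurston norm. Adding $K$ changes $T_n$ and $N_{L_n}(Cr)$ by bounded amounts.

The class $e_n=a_n-b-\sum_i t_{n,i}b_i$ satisfies $\pi(e_n)=0$ and $\|e_n\|\le3$. By Proposition~\ref{prop:scale},
\[x(a_n-b)\le x(e_n)+\sum_i|t_{n,i}|\,x(b_i)\le2\eps T_n+O(1).\]
Theorem B, applied to $a_n-b$, then gives
\[\sum_{\gamma\subset L_n}|s_\gamma(b)|\le\sum_{\gamma\subset L_n}|s_\gamma(a_n)|+2\eps T_n+O(1).\]
With Proposition~\ref{prop:fixed}, we obtain
\[x_{L_n}(a_n)\le x(b)+x(a_n-b)\le\sum_{\gamma\subset L_n}|s_\gamma(a_n)|+4\eps T_n+o(T_n).\]
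For $4\eps<\delta$ this contradicts~\eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Corollary D]
In a rational homology sphere, a class is determined by its boundary $\sum_i m_i\gamma_i$. Its slope along $\gamma_j$ is $\sum_i(\Lambda_n)_{ij}m_i$, and its size is at most $T(L_n)\max_i|m_i|$. The formula is then Theorem C.

The function $m\mapsto\sum_j|\sum_i\Lambda_{ij}m_i|$ is the support function of $\Lambda([-1,1]^k)$, and $x_{L_n}$ is the support function of the dual Thurston ball. Uniform convergence of support functions on the unit sphere is equivalent to Hausdorff convergence of the convex sets.
\end{proof}

\end{document}
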